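\documentclass[a4paper, reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\newcommand{\defn}{\textbf}
\newcommand{\R}{\mathrel{R}}
\newcommand{\Sr}{\mathrel{S}}

\begin{document}

\title[Star-multiplication and ``Smith is Huq'']{A short proof relating star-multiplication to the ``Smith is Huq'' condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Martins-Ferreira and Van der Linden proved that a semi-abelian category satisfies the \emph{Smith is Huq} condition precisely when all of its star-multiplicative graphs are multiplicative. We give a short proof, based on one explicit formula for each implication. It uses neither Barr exactness nor coproducts, so the theorem holds in every homological category.
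\end{abstract}

\maketitle

\section*{Introduction}
The aim of this note is a short proof of the theorem of Martins-Ferreira and Van der Linden~\cite[Theorem~2.11]{MFVdL} that two conditions on a semi-abelian category are equivalent:
\begin{enumerate}
\item[(SM)] all star-multiplicative graphs are multiplicative, hence groupoids;
\item[(SH)] equivalence relations commute exactly when their normalisations do.
\end{enumerate}
Condition (SM) goes back to Janelidze's work on internal crossed modules~\cite{Janelidze}. A star-multiplication composes two arrows of a reflexive graph provided that the first one starts at zero, and he asked when this suffices to compose all arrows. Sufficient conditions were given by Mantovani and Metere~\cite{MM} and by Martins-Ferreira~\cite{MF}. Condition (SH), studied by Bourn and Gran~\cite{BG}, compares the commutator of Smith and Pedicchio~\cite{Smith,Pedicchio} with that of Huq~\cite{Huq}. It holds for groups and fails for digroups~\cite{BB}. Other characterisations of it may be found in~\cite{HVdL,MFVdL2}.

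The proof in~\cite{MFVdL} reduces (SH) to a statement on reflexive graphs, and then identifies star-multiplicative graphs, Peiffer graphs and graphs with commuting kernels. In both directions this identification depends on an isomorphism between the kernels of the domain and codomain morphisms. Obtaining that isomorphism from a star-multiplication is the hard step (Lemmas~2.6--2.9 there). It involves a cokernel computation, the image factorisation of a square, and the normality of direct images of kernels, which is where exactness is used.

We avoid comparing the two kernels, and write down the required morphisms instead. In Section~\ref{Section-SH}, commuting normalisations directly give a star-multiplication on a graph of triples, so that (SM) implies (SH). In Section~\ref{Section-Star}, a star-multiplication $*$ makes the two kernels commute via
\[
\varphi(x,y)=\bigl(x*(y*z)\bigr)/z,
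\]
where $z$ is an auxiliary arrow and $/$ is the division associated with $*$. This gives the converse, and Theorem~\ref{Main-Theorem} follows for all homological categories.

Several ingredients are borrowed. The graph of triples, and the way its composition yields the commutation of the relations, come from~\cite[Theorem~1.6]{MFVdL}, whose authors credit Johnstone~\cite{Johnstone} for the inspiration. Lemma~\ref{Lemma-Lifting} is a version for relations of the pullback squares in~\cite[Lemma~1.4]{MFVdL}. The division is the Peiffer structure of~\cite{MM}. Descent of Huq commutation along a regular epimorphism is a standard device~\cite[Proposition~1.6.4]{BB}. All of this is proved below in the form needed. What we add are the formulas~\eqref{Star-Formula} and~\eqref{Psi-Formula}, and the choice of $z$.

\section{The ``Smith is Huq'' condition}\label{Section-SH}
In this section we prove that (SM) implies (SH) in any pointed protomodular category.

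\subsection{The context}
We write $K[p]$ for the kernel of a morphism $p$. A finitely complete category with a zero object is \defn{protomodular}~\cite{Bourn1991} when it satisfies the \defn{Split Short Five Lemma}: if $p=p'f$ is a split epimorphism and $f$ restricts to an isomorphism $K[p]\to K[p']$, then $f$ is an isomorphism.

An \defn{element} of an object is a morphism into it. The elements in a formula share an arbitrary domain, and $0$ is the zero morphism. Objects written in set-builder notation are finite limits, and a construction on elements which is natural in their domain is a morphism, by the Yoneda Lemma. The following fact is standard.

\begin{lemma}\label{Lemma-Test}
Let $p\colon E\to B$ have a section $s$, let $f$, $g\colon E\to A$ be morphisms, and let $T$ be a relation on $A$, for instance equality. If $f(t)\mathrel{T}g(t)$ for all $t$ in $K[p]$ and all $t$ of the form $s(b)$, then this holds for all $t$ in $E$.
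\end{lemma}
\begin{proof}
The subobject $\{t\in E\mid f(t)\mathrel{T}g(t)\}$ contains $K[p]$ and $s$. Apply the Split Short Five Lemma to its inclusion.
\end{proof}

\subsection{Commuting relations and commuting subobjects}\label{Commuting}
Equivalence relations $R$ and $S$ on an object $A$ \defn{commute} when there is a morphism
\[
\theta\colon \{(u,v,w)\mid u\R v\Sr w\}\to A,
\qquad \theta(u,v,v)=u,\quad \theta(v,v,w)=w.
\]
Their \defn{normalisations} are the subobjects $X=\{x\mid 0\R x\}$ and $Y=\{y\mid 0\Sr y\}$ of~$A$. These \defn{commute} when there is a morphism
\[
\varphi\colon X\times Y\to A,\qquad \varphi(x,0)=x,\quad \varphi(0,y)=y.
\]
Given $\theta$, we may take $\varphi(x,y)=\theta(x,0,y)$, as in~\cite[Proposition~3.2]{BG}. So the content of (SH) is that $\theta$ exists whenever $\varphi$ does.

\begin{lemma}\label{Lemma-Lifting}
Suppose that the normalisations $X$ and $Y$ of $R$ and $S$ commute. Then $x\Sr\varphi(x,y)$ and $y\R\varphi(x,y)$ for all $x\in X$ and $y\in Y$. Moreover,
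\begin{enumerate}
\item if $x\in X$ and $x\Sr u$, then $\varphi(x,y)=u$ for a unique $y\in Y$;
\item if $y\in Y$ and $y\R v$, then $\varphi(x,y)=v$ for a unique $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $x\Sr\varphi(x,y)$ when $x=0$ and when $y=0$, hence always, by Lemma~\ref{Lemma-Test} for the projection $X\times Y\to X$. The resulting morphism
\[
X\times Y\to\{(x,u)\in X\times A\mid x\Sr u\}\colon (x,y)\mapsto (x,\varphi(x,y))
\]
commutes with the projections to $X$, and on their kernels it is the identity of $Y$. By the Split Short Five Lemma it is an isomorphism, which is (1). The remaining claims follow by symmetry.
\end{proof}

\subsection{Multiplicative and star-multiplicative graphs}
A \defn{reflexive graph} consists of morphisms $d$, $c\colon C_1\to C_0$ and $e\colon C_0\to C_1$ with $de=ce=1_{C_0}$. We call an element $\alpha$ of $C_1$ an arrow from $d\alpha$ to $c\alpha$. The graph is \defn{multiplicative} when there is a morphism
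\[
\circ\colon\{(\alpha,\beta)\in C_1\times C_1\mid d\alpha=c\beta\}\to C_1,
\qquad \alpha\circ (ed\alpha)=\alpha,\quad (ec\beta)\circ\beta=\beta.
\]
In our context this is equivalent to being an internal groupoid~\cite[Theorem~2.2]{CPP}, but only the two unit laws will be used. The graph is \defn{star-multiplicative}~\cite{Janelidze} when there is a morphism
\[
*\colon\{(\alpha,z)\in C_1\times K[d]\mid d\alpha=cz\}\to K[d],
\qquad z*0=z=(ecz)*z,
\]
the equations holding for all $z\in K[d]$.

\begin{proposition}\label{Proposition-SM-SH}
In a pointed protomodular category which satisfies \textup{(SM)}, any two equivalence relations with commuting normalisations commute.
\end{proposition}
\begin{proof}
With the notation of~\ref{Commuting}, suppose that $\varphi$ exists. Consider the reflexive graph with $C_0=A$ whose arrows from $u$ to $w$ are the triples $(u,v,w)$ with $u\R v\Sr w$, and where $e(u)=(u,u,u)$.

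Take an arrow $(u,v,w)$ and an arrow $(0,x,u)$, so that $x\in X$ and $x\Sr u$. By Lemma~\ref{Lemma-Lifting} we may solve, uniquely, first the equation $\varphi(x,y)=u$ for $y\in Y$ and then, since $y\R u\R v$, the equation $\varphi(x',y)=v$ for $x'\in X$. As $x'\Sr v\Sr w$, we may put
\begin{equation}\label{Star-Formula}
(u,v,w)*(0,x,u)=(0,x',w).
\end{equation}
This is a morphism, because uniqueness makes $y$ and $x'$ natural. If $x=u=0$, then $y=0$ and $x'=v$. If $u=v=w$, then $x'=x$. These are the two laws of a star-multiplication.

By (SM) the graph is multiplicative. For $u\R v\Sr w$, let $\theta(u,v,w)$ be the middle component of
\[
(v,u,u)\circ(w,w,v).
\]
When $v=w$ the right hand factor is $e(v)$, so $\theta(u,v,v)=u$. When $u=v$ the left hand factor is $e(v)$, so $\theta(v,v,w)=w$.
\end{proof}

\section{Star-multiplication}\label{Section-Star}
We now show that in a homological category the kernels of the domain and codomain morphisms of a star-multiplicative graph commute, and we deduce the theorem.

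\subsection{The context}
A \defn{homological} category~\cite{BB} is a pointed protomodular category which is \defn{regular}: each morphism factors as a regular epimorphism followed by a monomorphism, and regular epimorphisms are stable under pullback. The \defn{semi-abelian} categories~\cite{JMT} are those homological categories which are Barr exact and have binary coproducts. We use two basic properties of homological categories: every reflexive relation is symmetric~\cite{Bourn1996}, and every regular epimorphism is the cokernel of its kernel~\cite[Proposition~3.1.23]{BB}.

\begin{proposition}\label{Proposition-Kernels}
For any star-multiplicative graph in a homological category, the subobjects $X=K[d]$ and $Y=K[c]$ of $C_1$ commute.
\end{proposition}
\begin{proof}
Let $P$ be the domain of $*$. The projection $P\to X\colon(\alpha,z)\mapsto z$ is split by $z\mapsto(ecz,z)$, and its kernel consists of the pairs $(x,0)$ with $x\in X$. So the laws of $*$ and Lemma~\ref{Lemma-Test} give $c(\alpha*z)=c\alpha$. Furthermore, by the Split Short Five Lemma, the morphism
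\[
P\to X\times X\colon(\alpha,z)\mapsto(\alpha*z,z)
\]
is invertible, since it commutes with the second projections and is the identity on their kernels. The first component of its inverse is a division $/\colon X\times X\to C_1$ satisfying $(\alpha*z)/z=\alpha$.

Let $W=\{(x,y,z)\in X\times Y\times X\mid dy=cz\}$ be the object of paths
\[
\cdot\xleftarrow{\ x\ }0\xleftarrow{\ y\ }\cdot\xleftarrow{\ z\ }0.
\]
Since $c(y*z)=cy=0=dx$, we may define $\psi\colon W\to C_1$ by
\begin{equation}\label{Psi-Formula}
\psi(x,y,z)=\bigl(x*(y*z)\bigr)/z.
\end{equation}
As $0=ec(y*z)$ acts trivially on $y*z$, we find
\begin{equation}\label{Psi-Laws}
\psi(x,0,0)=(x*0)/0=x
\qquad\text{and}\qquad
\psi(0,y,z)=(y*z)/z=y.
\end{equation}

It remains to eliminate $z$. Factor $\langle d,c\rangle$ as a regular epimorphism $p\colon C_1\to I$ followed by a monomorphism $I\to C_0\times C_0$. The relation $I$ is reflexive, hence symmetric. For $y\in Y$ it contains $(dy,0)$, and therefore also $(0,dy)$. The projection $q\colon W\to X\times Y$ is the pullback of $p$ along the morphism
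\[
X\times Y\to I\colon (x,y)\mapsto(0,dy),
\]
so $q$ is a regular epimorphism. Its kernel consists of triples $(0,0,z)$, on which $\psi$ vanishes by~\eqref{Psi-Laws}. Thus $\psi=\varphi q$ for some $\varphi\colon X\times Y\to C_1$. By~\eqref{Psi-Laws}, the equations $\varphi(x,0)=x$ and $\varphi(0,y)=y$ hold for every $(x,y,z)$ in $W$. Since $q$ is an epimorphism, they hold on $X\times Y$.
\end{proof}

\begin{theorem}\label{Main-Theorem}
In a homological category, and in particular in a semi-abelian one, the following are equivalent:
\begin{enumerate}
\item[(SM)] all star-multiplicative graphs are multiplicative;
\item[(SH)] equivalence relations commute exactly when their normalisations do.
\end{enumerate}
Here \textup{(SH)} may be required either of all equivalence relations or of the effective ones only.
\end{theorem}
\begin{proof}
By~\ref{Commuting} and Proposition~\ref{Proposition-SM-SH}, (SM) implies (SH) for all equivalence relations. Conversely, assume (SH) for effective ones and take a star-multiplicative graph. The kernel pairs of $d$ and $c$ have normalisations $K[d]$ and $K[c]$, which commute by Proposition~\ref{Proposition-Kernels}. So the kernel pairs commute through some $\theta$. For $d\alpha=c\beta$ put $\alpha\circ\beta=\theta(\alpha,ed\alpha,\beta)$. The two equations satisfied by $\theta$ become the two unit laws.
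\end{proof}

That effectiveness plays no role in (SH) was already observed by Everaert~\cite[Remark~1.7]{MFVdL}. To go beyond semi-abelian categories, the final paragraph of~\cite{MFVdL} strengthens the definition of a star-multiplicative graph by an extra pullback axiom, and the same caution appears in the introduction of~\cite{HVdL}. Theorem~\ref{Main-Theorem} shows that in homological categories Janelidze's definition may be kept as it is. Regularity served only to eliminate $z$ in Proposition~\ref{Proposition-Kernels}; we do not know whether the theorem, with this definition, holds in all pointed protomodular categories.

\end{document}
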